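\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\End}{\textup{End}}
\newcommand{\Der}{\textup{Der}}
\newcommand{\Ker}{\textup{Ker}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Enveloping algebras of Lie antialgebras via derivations]
{Enveloping algebras of Lie antialgebras:\\ a short proof via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leidwanger and Morier-Genoud proved that the enveloping algebra of a Lie antialgebra generated by its odd part is a quotient of the enveloping algebra of its adjoint Lie superalgebra. We give a short proof that starts from the axioms and includes the construction of this Lie superalgebra. The two long computations of the original argument are both replaced by the Leibniz rule.
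\end{abstract}

\maketitle

\section*{Introduction}

Lie antialgebras were defined by Ovsienko \cite{Ov} in 2007. They form a class of Jordan superalgebras close to the Kaplansky superalgebras studied by McCrimmon \cite{McC}. To a Lie antialgebra $\ga$, Ovsienko attached a space $\gog_\ga$ with the same odd part and an explicit bracket, and he stated that $\gog_\ga$ is a Lie superalgebra. Leidwanger and Morier-Genoud \cite{LMG} proved this statement and introduced the enveloping algebra $\U(\ga)$. Their main theorem says that $\U(\ga)$ is a quotient of $\U(\gog_\ga)$ whenever the even part of $\ga$ is spanned by products of odd elements.

The proof in \cite{LMG} rests on two long computations. For the Jacobi identity in $\gog_\ga$, a sum of sixteen monomials of degree five is reduced to zero by repeated use of the axioms, and the case of three even elements is then treated separately. For the map $\U(\gog_\ga)\to\U(\ga)$, the image of a bracket of two even elements is expanded into thirty-two monomials of degree four, which are then regrouped. We know of no other complete proof. Both the later version of \cite{Ov} and the survey \cite{Survey} refer to \cite{LMG}.

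We prove the same theorem without either computation. An even derivation of $\ga$ induces a derivation of the bracket of $\gog_\ga$, simply because this bracket is written in terms of the product of $\ga$. Bracketing with an even element of $\gog_\ga$ turns out to be such an induced map, and this gives the Jacobi identity. In $\U(\ga)$, a commutator is also a derivation, so that it can be evaluated on one odd generator at a time. The longest computation left in $\ga$ is the three-line proof of Lemma \ref{balance}.

Several ingredients are known. Ovsienko \cite{Ov} observed that right multiplications by odd elements are derivations, and that the Lie superalgebra $\gog_\ga$ acts on $\ga$. The Leibniz form of the bracket of two even elements appears in \cite[Section 5.1]{LMG} and serves as the definition in \cite{Survey}. Obtaining a Jacobi identity from inner derivations is the classical method for Lie triple systems, see Jacobson \cite{Jac} and, for a version on a quotient of the exterior square, Smirnov \cite[Section 3]{Smi}. Our contribution is to combine these ideas so that the long computations disappear. In particular, Ovsienko's derivations are used before $\gog_\ga$ is known to be a Lie superalgebra. No result from these papers is assumed.

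The text has four short sections.

In Section \ref{LA}, we state the axioms and prove two lemmas on derivations.

In Section \ref{UEA}, we define the enveloping algebras and record two identities valid in every associative algebra.

In Section \ref{Main}, we define $\gog_\ga$, prove the main theorem and apply it to representations.

Section \ref{App} completes the argument by showing that $\gog_\ga$ is a Lie superalgebra. It relies only on the lemmas of Section \ref{LA}.

\section{Lie antialgebras and their derivations}\label{LA}

\subsection{Definitions}
The ground field $\Kb$ is any field of characteristic different from $2$, for instance $\mathbb{R}$ or $\mathbb{C}$ as in \cite{LMG}. The parity of a homogeneous element $u$ is written $\bar u$. In a superalgebra $\ga=\ga_0\oplus\ga_1$, \textit{the letters $x,y,z$ always denote even elements and the letters $a,b,c,d$ odd ones.}

A \textit{Lie antialgebra} is a superalgebra $\ga$ in which $xy=yx$, $xa=ax$, $ab=-ba$ and
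\begin{align}
x(yz)&=(xy)z, \tag{LA0}\\
x(ya)&=\half (xy)a, \tag{LA1}\\
x(ab)&=(xa)b+a(xb), \tag{LA2}\\
a(bc)+b(ca)+c(ab)&=0. \tag{LA3}
\end{align}
From now on $\ga$ is a Lie antialgebra, and $\ga_1\ga_1\subset\ga_0$ is the span of the products $ab$. Since $xy=yx$, the axiom (LA1) gives
\begin{equation}\label{action}
2\,(ax)y=a(xy)=2\,x(ay).
\end{equation}

\subsection{Inner derivations}
A homogeneous linear map $\delta$ from a superalgebra to itself is a \textit{derivation} if
$$
\delta(uv)=\delta(u)\,v+(-1)^{\bar\delta\bar u}\,u\,\delta(v)
$$
for all homogeneous $u,v$. Consider the even operators
$$
D_{a,b}(u):=a(bu)+b(au),\qquad u\in\ga .
$$
Clearly $D_{a,b}=D_{b,a}$. By (LA3) we have $b(ac)=a(bc)+c(ab)$, so that
\begin{equation}\label{Dodd}
D_{a,b}(c)=2\,a(bc)+c(ab).
\end{equation}

The first lemma goes back to \cite{Ov}.

\begin{lem}\label{deriv}
The operator $D_{a,b}$ is a derivation of $\ga$.
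\end{lem}

\begin{proof}
The odd operator $T_a(u):=ua$ is a derivation. Indeed, the four conditions
\begin{align*}
(xy)a&=(xa)y+x(ya), & (xb)a&=(xa)b+x(ba),\\
(bc)a&=(ba)c-b(ca), & (bx)a&=(ba)x-b(xa)
\end{align*}
are given by (LA1) and (LA3) in the left column, and by (LA2) in the right column. The anticommutator of two odd derivations is an even derivation, since the cross terms cancel. Finally, $T_aT_b(u)=(ub)a=-a(bu)$ by supercommutativity, so that $D_{a,b}=-(T_aT_b+T_bT_a)$.
\end{proof}

\begin{lem}\label{balance}
The operators $D_{ax,b}$ and $D_{a,bx}$ agree on $\ga_1$.
\end{lem}

\begin{proof}
We apply \eqref{Dodd}, (LA2), \eqref{action} and (LA3), in this order:
\begin{align*}
D_{ax,b}(c)-D_{bx,a}(c)
&=2\,(ax)(bc)+2\,(bx)(ca)+c\big((ax)b-(bx)a\big)\\
&=2\,(ax)(bc)+2\,(bx)(ca)+c\big(x(ab)\big)\\
&=2\,x\big(a(bc)+b(ca)+c(ab)\big)=0.\qedhere
\end{align*}
\end{proof}

\section{Enveloping algebras}\label{UEA}

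\subsection{Notations}
For elements $p,q$ of an associative algebra, we put
$$
p\circ q:=\half(pq+qp),\qquad \langle p,q\rangle:=\half(pq-qp),
$$
with no sign rule. We need two classical identities:
\begin{align}
\langle r,p\circ q\rangle&=\langle r,p\rangle\circ q+p\circ\langle r,q\rangle, \label{leibniz}\\
(p\circ r)\circ q-p\circ(r\circ q)&=\langle r,\langle p,q\rangle\rangle. \label{associator}
\end{align}
The first is the Leibniz rule for a commutator. In the second, both sides are equal to $\frac14(rpq+qpr-pqr-rqp)$.

\subsection{Definitions}
We follow \cite{LMG}. The \textit{universal enveloping algebra} $\U(\ga)$ is the quotient of the tensor algebra of $\ga$ by the relations
\begin{equation}\label{relU}
\langle \wh a,\wh b\rangle=\wh{ab},\qquad
\wh a\circ\wh x=\wh{ax},\qquad
\wh x\,\wh y=\wh{xy},
\end{equation}
where $\wh u$ denotes the generator corresponding to $u\in\ga$. The last relation implies $\langle\wh x,\wh y\rangle=0$.

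For a Lie superalgebra $\gog$, the algebra $\U(\gog)$ is the quotient of the tensor algebra of $\gog$ by the relations
$$
\half\big(X\otimes Y-(-1)^{\bar X\bar Y}\,Y\otimes X\big)=[X,Y].
$$
The factor $\half$ is only a normalization: the map $X\mapsto\half X$ induces an isomorphism from the usual enveloping algebra onto this one.

\section{From Lie antialgebras to Lie superalgebras}\label{Main}

\subsection{The adjoint Lie superalgebra}
Define $\gog=\gog_\ga=\gog_0\oplus\gog_1$ as follows. The odd part is $\gog_1:=\ga_1$. The even part $\gog_0$ is the quotient of the vector space $\ga_1\otimes\ga_1$ by the relations
\begin{equation}\label{relg}
a\odot b=b\odot a,\qquad ax\odot b=a\odot bx,
\end{equation}
where $a\odot b$ is the class of $a\otimes b$. Products in $\ga$ are always taken before $\odot$. The bracket is defined by
\begin{equation}\label{bracket}
\begin{aligned}
{}[a,b]&=a\odot b,\\
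[a\odot b,c]=-[c,a\odot b]&=a(bc)+b(ac),\\
[a\odot b,c\odot d]&=2\,a(bc)\odot d+2\,b(ad)\odot c.
\end{aligned}
\end{equation}

\begin{prop}\label{welldef}
The formulas \eqref{bracket} define a bilinear operation on $\gog$. For every $X\in\gog_0$, it satisfies
\begin{equation}\label{adX}
[X,c\odot d]=[X,c]\odot d+c\odot[X,d].
\end{equation}
\end{prop}

\begin{thm}[{\cite[Theorem 1]{LMG}}]\label{Lie}
With this bracket, $\gog_\ga$ is a Lie superalgebra.
\end{thm}

\noindent
Both statements are proved in Section \ref{App}.

\subsection{Comparison of the enveloping algebras}
Part (ii) of the next statement is the main theorem of \cite{LMG}.

\begin{thm}[{\cite[Theorem 2]{LMG}}]\label{quotient}
Let $\ga$ be a Lie antialgebra.
\begin{enumerate}
\item[(i)] There is a homomorphism of superalgebras $\pi:\U(\gog_\ga)\to\U(\ga)$ such that
\begin{equation}\label{defpi}
\pi(a)=\wh a,\qquad \pi(a\odot b)=\wh a\circ\wh b .
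\end{equation}
\item[(ii)] If $\ga_0=\ga_1\ga_1$, then $\pi$ is surjective, so that
$$
\U(\ga)\simeq\U(\gog_\ga)/\mathcal{I}_\ga,\qquad \mathcal{I}_\ga:=\Ker(\pi).
$$
\end{enumerate}
\end{thm}

\begin{proof}
(i) The expression $\wh a\circ\wh b$ is symmetric in $a,b$. Moreover, by \eqref{relU} and \eqref{associator},
$$
\wh{ax}\circ\wh b-\wh a\circ\wh{bx}
=(\wh a\circ\wh x)\circ\wh b-\wh a\circ(\wh x\circ\wh b)
=\langle\wh x,\wh{ab}\rangle=0 .
$$
Thus \eqref{defpi} defines an even linear map $\pi:\gog\to\U(\ga)$. It extends to $\U(\gog)$ provided that
$$
\half\big(\pi(X)\pi(Y)-(-1)^{\bar X\bar Y}\pi(Y)\pi(X)\big)=\pi([X,Y])
$$
for all homogeneous $X,Y\in\gog$. For two odd elements, this is the definition of $\pi$. By skew-symmetry and linearity, we may therefore take $X=a\odot b$.

For $Y=c$, the Leibniz rule \eqref{leibniz} and the relations \eqref{relU} give
$$
\langle\pi(X),\wh c\rangle
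=\wh a\circ\langle\wh b,\wh c\rangle+\wh b\circ\langle\wh a,\wh c\rangle
=\wh{a(bc)}+\wh{b(ac)}=\pi([X,c]).
$$
For $Y=c\odot d$, we use \eqref{leibniz}, the case just settled and \eqref{adX}:
\begin{align*}
\langle\pi(X),\wh c\circ\wh d\rangle
&=\langle\pi(X),\wh c\rangle\circ\wh d+\wh c\circ\langle\pi(X),\wh d\rangle\\
&=\pi\big([X,c]\odot d+c\odot[X,d]\big)=\pi([X,c\odot d]).
\end{align*}

(ii) The image of $\pi$ is a unital subalgebra containing every $\wh a$, hence every $\wh{ab}=\langle\wh a,\wh b\rangle$. If $\ga_0=\ga_1\ga_1$, it contains all the generators of $\U(\ga)$.
\end{proof}

\begin{rem}
The hypothesis in (ii) is also necessary for $\pi$ to be surjective. By (LA2), the space $\ga_1\ga_1$ is an ideal of $\ga_0$. Let $B$ be the quotient, and let $\Kb\oplus B$ be the associative algebra obtained by adjoining a unit. Sending $\wh a$ to $0$ and $\wh x$ to the class of $x$ respects \eqref{relU} and gives a surjection $\U(\ga)\to\Kb\oplus B$. It maps the image of $\pi$ into $\Kb$, so that $B=0$ if $\pi$ is surjective.
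\end{rem}

\subsection{Application to representations}
An \textit{LA-representation} of $\ga$ on a $\Z_2$-graded space $V$ is an even linear map $\rho:\ga\to\End(V)$ such that the operators $\rho(u)$ satisfy the relations \eqref{relU} in place of the $\wh u$. We recover the extension property announced in \cite{Ov} and proved in \cite{LMG}.

\begin{cor}
For every LA-representation $\rho$ of a Lie antialgebra $\ga$, the assignments $a\mapsto\rho(a)$ and $a\odot b\mapsto\rho(a)\circ\rho(b)$ make $V$ a module over $\U(\gog_\ga)$.
\end{cor}

\begin{proof}
Compose $\pi$ with the homomorphism $\U(\ga)\to\End(V)$ induced by $\rho$.
\end{proof}

\section{Appendix: the bracket of $\gog_\ga$}\label{App}

An even derivation $\delta$ of $\ga$ induces an even linear operator $\wt\delta$ on the space $\gog$:
\begin{equation}\label{induced}
\wt\delta(c):=\delta c,\qquad \wt\delta(c\odot d):=\delta c\odot d+c\odot\delta d .
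\end{equation}
This respects the relations \eqref{relg}. Indeed, the last expression is symmetric in $c,d$, and the images of $cx\odot d$ and $c\odot dx$ agree term by term:
$$
(\delta c)x\odot d+c(\delta x)\odot d+cx\odot\delta d
=\delta c\odot dx+c\odot d(\delta x)+c\odot(\delta d)x .
$$
Note that $\wt\delta$ depends only on the restriction of $\delta$ to $\ga_1$.

\subsection{Proof of Proposition \ref{welldef}}
By Lemma \ref{deriv}, the operator $\wt D_{a,b}\in\End(\gog)$ is defined. It is bilinear and symmetric in $a,b$, and $\wt D_{ax,b}=\wt D_{a,bx}$ by Lemma \ref{balance}. Therefore
\begin{equation}\label{inner}
[a\odot b,Z]:=\wt D_{a,b}(Z),\qquad Z\in\gog,
\end{equation}
is a well-defined bilinear map $\gog_0\times\gog\to\gog$. It satisfies \eqref{adX} by \eqref{induced}. It remains to see that it is the map given in \eqref{bracket}. For $Z=c$, this is the definition of $D_{a,b}$. For $Z=c\odot d$, formula \eqref{Dodd} yields
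\begin{align*}
\wt D_{a,b}(c\odot d)&=D_{a,b}(c)\odot d+D_{b,a}(d)\odot c\\
&=2\,a(bc)\odot d+2\,b(ad)\odot c+c(ab)\odot d-d(ab)\odot c,
\end{align*}
and $c(ab)\odot d=d(ab)\odot c$ by \eqref{relg}. \qed

\subsection{Proof of Theorem \ref{Lie}}
(i) \textit{Skew-symmetry.} Only the case of two even elements needs a check. By \eqref{relg},
\begin{align*}
[c\odot d,a\odot b]&=2\,c(da)\odot b+2\,d(cb)\odot a\\
&=2\,b(da)\odot c+2\,a(cb)\odot d=-[a\odot b,c\odot d].
\end{align*}

(ii) \textit{For every even derivation $\delta$ of $\ga$, the operator $\wt\delta$ is a derivation of the bracket.} The Leibniz rule holds for the product of $\ga$ by assumption, and for $\odot$ by \eqref{induced}. So $\wt\delta$ acts on any monomial built from these two operations by applying $\delta$ to one letter at a time and adding the results. In each line of \eqref{bracket}, the arguments $Y,Z$ are such monomials, and the right-hand side is a linear combination of such monomials, each containing every letter of $Y$ and $Z$ exactly once. Hence
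$$
\wt\delta\,[Y,Z]=[\wt\delta Y,Z]+[Y,\wt\delta Z],
$$
because both sides are obtained from the right-hand side of \eqref{bracket} by applying $\delta$ to one letter at a time.

(iii) \textit{The Jacobi identity.} We have to show that
$$
(-1)^{\bar X\bar Z}[[X,Y],Z]+(-1)^{\bar Y\bar X}[[Y,Z],X]+(-1)^{\bar Z\bar Y}[[Z,X],Y]=0 .
$$
If one of the three elements is even, we may assume by cyclic symmetry and linearity that $X=a\odot b$. In view of (i), the identity then reads
$$
[X,[Y,Z]]=[[X,Y],Z]+[Y,[X,Z]].
$$
By \eqref{inner}, this is (ii) for $\delta=D_{a,b}$.

If the three elements are odd, then $[[a,b],c]=a(bc)-b(ca)$, and the sum over the cyclic permutations of $a,b,c$ telescopes to zero. The same formula gives $[[a,a],a]=0$, the extra condition required in characteristic $3$. \qed

\begin{thebibliography}{9}

\bibitem{Jac}
N. Jacobson,
\textit{General representation theory of Jordan algebras},
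Trans. Amer. Math. Soc. 70 (1951), 509--530.

\bibitem{LMG}
S. Leidwanger, S. Morier-Genoud,
\textit{Universal enveloping algebras of Lie antialgebras},
Algebr. Represent. Theory, doi:10.1007/s10468-010-9230-x; arXiv:0910.2220.
(Numbering follows the arXiv text.)

\bibitem{Survey}
S. Leidwanger, S. Morier-Genoud,
\textit{A short survey of Lie antialgebras},
arXiv:1210.5616.

\bibitem{McC}
K. McCrimmon,
\textit{Kaplansky superalgebras},
J. Algebra 164 (1994), 656--694.

\bibitem{Ov}
V. Ovsienko,
\textit{Lie antialgebras: pr\'emices},
arXiv:0705.1629.

\bibitem{Smi}
O. N. Smirnov,
\textit{Imbedding of Lie triple systems into Lie algebras},
arXiv:0906.1170.

\end{thebibliography}

\end{document}
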